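# Optimal Two-phase Designs for Regression at Any Effect Size, and the Breakdown of Extreme-tail Sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a covariate is expensive, a two-phase study measures it on a subsample chosen from the outcomes and the inexpensive covariates of a cohort. If the covariate distribution is unspecified, the sampling rule that minimizes the semiparametric efficiency bound for the regression coefficient has been derived only for a null or vanishing effect. This paper solves the design problem at an arbitrary effect size. Every optimal rule thresholds one conditional variance, which is determined by a convex dual problem. An explicit iteration reaches efficiency $1-2\epsilon$ in $\lceil 1/(\varpi\epsilon^2)\rceil$ steps in every model, where $\varpi$ is the sampling fraction. We also settle whether extreme-tail sampling remains optimal in normal linear regression with a normal covariate. It is exactly optimal for all sufficiently small correlations, but not for large ones. As the correlation tends to one, the unique optimal rule breaks up into an unbounded number of intervals, and we obtain the optimal information to second order. Finally, an asymptotically optimal rule can be estimated from a pilot sample without any smoothness of the covariate distribution.

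## 1 Introduction

Many epidemiological and genetic studies regress an outcome on a covariate that is too costly to measure on a whole cohort. A two-phase design records the outcome and the inexpensive covariates for everyone, and uses them to decide whose expensive covariate is measured. For a continuous outcome, the standard choice is to take the subjects with the highest and the lowest values. This is known as extreme-tail sampling or selective genotyping (Lander and Botstein, 1989; Lin et al., 2013).

Most work on the choice of the subsample concerns a particular estimator. Reilly and Pepe (1995), McIsaac and Cook (2014) and Chen and Lumley (2022) optimize stratified designs for mean score, parametric likelihood and weighted estimators. Zou et al. (2022) allow general effects for a binary outcome and a pseudo conditional likelihood estimator. Wang et al. (2023) minimize the efficiency bound in nonparametric models, where the bound is explicit. Under a regression model with an unspecified covariate distribution, the bound is in general defined through an integral equation that involves the sampling rule (Robins et al., 1995; Breslow et al., 2003). Tao et al. (2020) pose the design problem for this bound. They solve it when the effect of the expensive covariate is zero or close to zero, in which case the bound simplifies. Most recently, Chiba and Morikawa (2026, Theorem A.1.18) show that the bound is convex in the inclusion probability in general semiparametric models, and characterize its minimizers by a first-order condition on a conditional variance.

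Two questions remain. Firstly, a first-order condition refers to the rule being examined, so it does not by itself produce an optimal rule, either from a given distribution or from data. The rule designed for a null effect is no substitute, since its efficiency can be arbitrarily close to zero (Example S2). Secondly, the shape of the optimal rule is unknown even in the simplest model. To our knowledge, extreme-tail sampling has been neither proved nor disproved to be optimal at any nonzero slope in normal linear regression.

This paper answers both questions. The main contributions are as follows.

- We reduce the design problem to a convex minimization over scores, in which no sampling rule appears. We give an iteration with an efficiency guarantee that depends only on the sampling fraction and the number of steps. Sampling probabilities may vanish, and nuisance parameters may be infinite-dimensional.
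- In normal linear regression with a normal covariate, we prove that extreme-tail sampling is the unique optimal rule for small effects and is not optimal for large effects. In the latter case, the optimal rule is unique and nonrandomized, and its number of intervals diverges. A simple rule with a randomized cutoff is optimal to second order.

The optimal rule depends on the unknown distribution. For parametric regression models, we show that a finite-dimensional concave program based on a pilot sample attains the optimal information asymptotically. It does not require an estimate of the distribution of the expensive covariate given the other variables.

## 2 Regression model and efficient information

Let $Y$ be the outcome, $X$ the expensive covariate and $Z$ the inexpensive covariates, all with values in Euclidean spaces. Write $V=(Y,Z)$ and $W=(X,Z)$. The conditional density of $Y$ given $W$ is $f(y\mid w;\beta,\eta)$, where the scalar $\beta$ is of interest. The nuisance parameter $\eta$ may be infinite-dimensional, as in the Cox model. The distribution of $W$ is unspecified.

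The first phase records $V$. The second phase records $X$ with probability $\rho(V)$. For a sampling fraction $\varpi\in(0,1)$, the feasible rules are
$$\mathcal P=\{\rho:\ 0\le\rho\le1,\ E[\rho(V)]=\varpi\}.$$
Rules that agree almost surely are identified.

Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the inner product and norm of $L_2$ under the true distribution. Let $S_\beta$ be the full-data score for $\beta$. Let $\mathcal N$ be the closed linear span of the scores for $\eta$ and all square-integrable functions $h(W)$, and let $\Pi$ be the projection onto $\mathcal N$. Put $\mathcal U=S_\beta+\mathcal N$. For $u\in L_2$, define
$$m_u=E[u\mid V],\qquad v_u=\operatorname{Var}[u\mid V],\qquad A_\rho u=\rho u+(1-\rho)m_u,$$
$$Q(\rho,u)=\langle u,A_\rho u\rangle=E[\rho u^2+(1-\rho)m_u^2]=E[m_u^2]+E[\rho v_u]. \tag{1}$$
The operator $A_\rho$ is self-adjoint, with $0\le A_\rho\le 1$.

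**Lemma 1.** *In a model that is differentiable in quadratic mean, the semiparametric efficiency bound for $\beta$ is $1/I(\rho)$, where*
$$I(\rho)=\inf_{u\in\mathcal U}Q(\rho,u).$$

This is standard (van der Vaart, 1998, Sections 25.4–25.5). A full-data score $u$ becomes $u$ for a sampled subject and $m_u$ for an unsampled one, and the resulting second moment is $Q(\rho,u)$. Including constants in $\mathcal N$ is harmless, because $Q(\rho,u+c)=Q(\rho,u)+c^2$ when $E[u]=0$.

We call $\rho\in\mathcal P$ *optimal* if $I(\rho)$ equals $I^*=\sup_{\mathcal P}I$.

## 3 Optimal design at a general effect size

### 3.1 Dual problem and computation of the optimal rule

Call $\rho\in\mathcal P$ a *threshold rule for $u$* if, for some $\lambda$, it equals one on $\{v_u>\lambda\}$ and zero on $\{v_u<\lambda\}$. Such a rule exists, with $\lambda$ an upper $\varpi$-quantile of $v_u$. For every $\rho\in\mathcal P$ and every $\lambda$,
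$$\lambda\varpi+E[(v_u-\lambda)_+]-E[\rho v_u]=E[(1-\rho)(v_u-\lambda)_++\rho(\lambda-v_u)_+].$$
Hence the threshold rules are exactly the maximizers of $Q(\cdot,u)$ over $\mathcal P$. There is only one if $v_u$ has no atom at the threshold. Moreover,
$$G(u):=\max_{\rho\in\mathcal P}Q(\rho,u)=E[m_u^2]+\min_\lambda\big\{\lambda\varpi+E[(v_u-\lambda)_+]\big\}. \tag{2}$$
This is the Neyman–Pearson argument, in the form used by Rockafellar and Uryasev (2000).

**Theorem 1.**

(i) *An optimal rule exists, $G$ has a minimizer $u^*$ on $\mathcal U$, and $I^*=G(u^*)$.*

(ii) *For any such $u^*$, a rule $\rho$ is optimal if and only if it is a threshold rule for $u^*$ and $\Pi A_\rho u^*=0$.*

(iii) *If $\rho$ is a threshold rule for some $u\in\mathcal U$ and $\Pi A_\rho u=0$, then $\rho$ is optimal and $u$ minimizes $G$.*

The proof is in Section S2.1 of the Supplementary Material. Exchanging the maximum over designs with the minimum over nuisance directions goes back to Kiefer and Wolfowitz (1959). Wang et al. (2023) use a minimax exchange for nonparametric two-phase designs. Part (iii) is a form of the first-order condition of Chiba and Morikawa (2026), and we do not claim it as new. The role of (i) and (ii) is that one score $u^*$ governs all optimal rules, including those that never sample part of the cohort. At $\beta=0$, the theorem gives the two-tailed rules of Tao et al. (2020); see Example S1.

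The dual problem leads to an algorithm. Fix $\epsilon\in(0,1)$, and start from the full-data efficient score $u_1=S_\beta-\Pi S_\beta$. At step $k$, let $\rho_k$ be any threshold rule for $u_k$, and set
$$u_{k+1}=u_k-\epsilon\,\Pi A_{\rho_k}u_k .$$

**Theorem 2.** *If $K\ge1/(\varpi\epsilon^2)$, then the rule*
$$\rho^{(K)}=\frac1{1+\epsilon}\Big(\frac1K\sum_{k=1}^K\rho_k+\epsilon\varpi\Big)$$
*belongs to $\mathcal P$ and satisfies $I(\rho^{(K)})\ge(1-2\epsilon)I^*$.*

The proof, in Section S2.2, combines the regret bound for gradient descent (Zinkevich, 2003) with the averaging of best responses (Freund and Schapire, 1999). When $\eta$ is finite-dimensional, $\Pi$ is a conditional expectation given $W$ plus a linear regression on the scores for $\eta$. Each step then needs only conditional moments and one quantile, and no integral equation is solved.

### 3.2 Extreme-tail sampling in normal linear regression

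Consider $Y=\alpha+\beta X+\sigma e$, where $e$ is standard normal and independent of $X$. The parameters $\alpha,\beta,\sigma$ and the distribution of $X$ are all unknown. Suppose that the true distribution of $X$ is normal. Affine changes of $X$ and $Y$ multiply every $I(\rho)$ by the same constant. We may therefore take the truth to be
$$Y=rX+\sigma e,\qquad X\sim N(0,1),\qquad r^2+\sigma^2=1,\qquad 0\le r<1,$$
so that $r$ is the correlation.

Let $J(\rho)=\sigma^2I(\rho)$ be the information relative to measuring everyone, and let $J^*=\sigma^2I^*$. Define $t>0$ by $P(|Y|>t)=\varpi$. The extreme-tail rule is $\rho_E(y)=1\{|y|>t\}$.

**Theorem 3.** *For every $\varpi\in(0,1)$ there is $r_0>0$ such that $\rho_E$ is the unique optimal rule whenever $r\le r_0$.*

See Section S2.3 for the proof. Thus the optimality at the null persists exactly over an interval of effects. For large effects the answer is different.

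Let $\phi$ be the standard normal density, and put
$$J_0=E[Y^2\rho_E(Y)]=\varpi+2t\phi(t),\qquad \omega=(3t\sigma^2/2)^{1/3}.$$
Let $B$ have density $\frac34(1-b^2)$ on $[-1,1]$. Define the rule with a randomized cutoff by
$$\rho_R(y)=P(t_\omega+\omega B<|y|),$$
where $t_\omega$ is chosen so that $\rho_R\in\mathcal P$.

**Theorem 4.** *For every $\varpi\in(0,1)$ there are $\sigma_0,c,C>0$ such that the following hold for $\sigma\le\sigma_0$.*

(i) *Both $J^*$ and $J(\rho_R)$ are within $C\sigma^2$ of*
$$J_0-\tfrac65\,t\phi(t)\,(3t/2)^{2/3}\sigma^{4/3}.$$

(ii) *If $\rho\in\mathcal P$ is a step function with at most $M\ge1$ jumps, then*
$$J(\rho)\le J_0-\frac{c\,\sigma}{M\sqrt{\log 4M}}+C\sigma^2 .$$
*In particular, $\rho_E$ is not optimal.*

(iii) *The optimal rule is unique. It is the indicator of a locally finite union of intervals, and it has at least $c\,\sigma^{-1/3}/\sqrt{\log(1/\sigma)}$ jumps.*

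The proof is in Section S2.4. The intuition is as follows. When $\sigma$ is small, a subject with $X$ near a cutoff is sampled only if the error has a particular sign. Near the cutoff, a change in the slope can therefore be imitated by a change in the unknown density of $X$. For a smooth rule, the information is approximately
$$E[\rho(Y)Y^2]-\sigma^2E[Y^2\rho'(Y)^2].$$
The first term favors the tails and the second penalizes an abrupt cutoff. They balance at width $\sigma^{2/3}$. The exact optimum cannot randomize, so it alternates rapidly between zero and one.

Part (ii) covers every design that stratifies $Y$ into a fixed number of intervals, whatever the sampling fractions within them.

## 4 Estimation of the optimal rule from a pilot sample

Suppose now that $\theta=(\beta,\eta^{\rm T})^{\rm T}$ belongs to $\mathbb R^p$, with true value $\theta_0$. Write $f_\theta$ for the conditional density with respect to a measure $\nu$, and $S_\theta$ for its score. The quantities $m_u$ and $v_u$ depend on the distribution of $X$ given $V$, which is hard to estimate when $Z$ is continuous. The next representation avoids them.

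For functions $\rho,q$ of $V$ and a vector $a\in\mathbb R^p$ with $a_1=1$, let
$$\ell_\theta(w;\rho,q,a)=E_\theta\Big[\rho(a^{\rm T}S_\theta)^2+2q\,a^{\rm T}S_\theta-\frac{q^2}{1-\rho}\,\Big|\,w\Big]-\frac{\big(E_\theta[\rho\,a^{\rm T}S_\theta+q\mid w]\big)^2}{E_\theta[\rho\mid w]}.$$
Here $E_\theta[\,\cdot\mid w]$ integrates over $Y$ under the regression model, so $\ell_\theta$ is a known function.

**Lemma 2.** *The function $\ell_\theta$ is concave in $(\rho,q)$ for $0<\rho<1$. If $\rho$ is bounded away from zero and one, then*
$$I(\rho)=\max_{q\in L_2}\ \min_{a_1=1}E[\ell_{\theta_0}(W;\rho,q,a)].$$

Take the first $n_0$ of $n$ independent subjects as a fully observed pilot sample, and compute an estimator $\tilde\theta$ from it. Fix nested partitions $\mathcal A_n$ of the range of $V$ that together generate the Borel sets. Let $d_n$ be the number of cells of $\mathcal A_n$, and put $\delta_n=1/\log n_0$.

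Let $(\tilde\rho,\tilde q)$ maximize
$$\min_{a_1=1,\ |a|\le1/\delta_n}\ \frac1{n_0}\sum_{i\le n_0}\ell_{\tilde\theta}(W_i;\rho,q,a) \tag{3}$$
over functions that are constant on the cells and satisfy
$$\delta_n\le\rho\le1-\delta_n,\qquad |q|\le1/\delta_n,\qquad n_0+\sum_{i>n_0}\rho(V_i)\le\varpi n .$$
This is a concave program in $2d_n$ variables. The remaining subjects are sampled with probabilities $\tilde\rho(V_i)$. The expected number of measurements, including the pilot, is at most $\varpi n$.

**Condition 1.** We have $n_0\to\infty$, $n_0/n\to0$, $d_n=O(n_0^{1/2})$ and $\tilde\theta-\theta_0=O_P(n_0^{-1/2})$. The matrix $\Sigma=E[S_{\theta_0}S_{\theta_0}^{\rm T}]$ is nonsingular. With $T_\theta=(1,S_\theta^{\rm T})^{\rm T}$, there is $H\ge1$ such that $E[H(W)^2]<\infty$ and, for $\theta$ near $\theta_0$,
$$\int|T_{\theta_0}|^2f_{\theta_0}\,d\nu\le H(w),\qquad\int\big|T_\theta T_\theta^{\rm T}f_\theta-T_{\theta_0}T_{\theta_0}^{\rm T}f_{\theta_0}\big|\,d\nu\le H(w)|\theta-\theta_0|.$$

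For normal linear and logistic regression, one can take $H(w)=C(1+|w|^3)$ if $W$ has six finite moments. The covariate distribution need not have a density.

**Theorem 5.** *Under Condition 1, $I(\tilde\rho)\to I^*$ in probability.*

Lemma 2 and Theorem 5 are proved in Sections S2.5 and S2.6.

## 5 Discussion

The optimal two-phase design for a regression coefficient can be computed at any effect size, and for parametric regression models it can be estimated from a pilot sample. Theorem 4 explains why the general answer is variational. Even in the bivariate normal model, no family of rules with a bounded number of strata always contains the optimum.

The results have limits. In Theorem 4, the gain over extreme-tail sampling vanishes as $\sigma\to0$, so that theorem concerns the structure of the optimum rather than a large practical loss. We have not located the correlation at which $\rho_E$ stops being optimal, nor shown that there is only one such transition. The criterion throughout is the efficiency bound under a correct regression model. The construction of efficient estimators, their finite-sample behavior and the effect of misspecification are not studied here.

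---

# Supplementary Material

## S1 Examples

**Example S1 (null effect).** Suppose that $X$ enters the model through $\beta X$, that $\beta=0$, and that $E[X^2]<\infty$. Then $X$ and $Y$ are independent given $Z$, the scores for $\eta$ are functions of $V$, and $S_\beta=D(V)X$ for some function $D$.

Regress $h(W)$ linearly on $X$ given $Z$, with slope $c(Z)$ and residual $h_\perp$. For $u=S_\beta+g(V)-h(W)$,
$$v_u=\{D-c(Z)\}^2\operatorname{Var}[X\mid Z]+\operatorname{Var}[h_\perp\mid Z],$$
and $m_u$ does not involve $h_\perp$. We may thus take $h_\perp=0$ when minimizing $G$. The optimal rules threshold $\{D-c(Z)\}^2\operatorname{Var}[X\mid Z]$, and so select the two tails of $D$ within each level of $Z$.

**Example S2 (failure of the null design).** Let $Z$ be Bernoulli$(1/2)$ and let $L>1$. With equal probabilities, let $X=\pm1$ when $Z=0$ and $X=\pm L$ when $Z=1$. Take
$$\operatorname{logit}P(Y=1\mid W)=\beta X+\eta_1+\eta_2Z,$$
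with true $\eta=0$ and $\varpi=1/2$. The symmetry $(X,Y)\mapsto(-X,1-Y)$ shows that $m_{S_\beta}=0$ and $\Pi S_\beta=\Pi(ZS_\beta)=0$ for every $\beta$.

At $\beta=0$, we have $v_{S_\beta}=X^2/4$, so Theorem 1 shows that $\rho=Z$ is the unique optimal rule. At $\beta=1$, this rule has information at most $E[ZS_\beta^2]\le L^2\exp(-L)/2$. Simple random sampling has information at least $\|S_\beta\|^2/2>0.04$. The efficiency of the null design therefore tends to zero as $L\to\infty$.

## S2 Technical Details

### S2.1 Proof of Theorem 1

The set $\mathcal P$ is convex and weak\* compact in $L_\infty$. By (1), $Q$ is affine and weak\* continuous in $\rho$, and convex and norm continuous in $u$. The minimax theorem of Sion (1958) applies to a separately continuous concave–convex function on convex sets, one of which is compact. It gives $I^*=\inf_{\mathcal U}G$.

The supremum defining $I^*$ is attained, because $I$ is an infimum of weak\* continuous functions. The function $\sqrt G$ is a seminorm, and
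$$\varpi\|u\|^2\le Q(\varpi,u)\le G(u)\le\|u\|^2. \tag{S1}$$
Hence $G$ is convex, continuous and coercive, and it attains its infimum on the closed affine set $\mathcal U$. This proves (i).

For all $\rho\in\mathcal P$ and $u\in\mathcal U$,
$$I(\rho)\le Q(\rho,u)\le G(u).$$
The first inequality is an equality exactly when $\Pi A_\rho u=0$. The second is an equality exactly when $\rho$ is a threshold rule for $u$. Together with (i), this proves (ii) and (iii). ∎

### S2.2 Proof of Theorem 2

Let $g_k=\Pi A_{\rho_k}u_k$. Since $0\le A_{\rho_k}\le1$, we have $\|g_k\|^2\le Q(\rho_k,u_k)=G(u_k)$. For $u\in\mathcal U$, convexity and $u-u_k\in\mathcal N$ give
$$
\begin{aligned}
Q(\rho_k,u)&\ge G(u_k)-2\langle g_k,u_k-u\rangle\\
&=G(u_k)-\epsilon\|g_k\|^2-\epsilon^{-1}\big(\|u_k-u\|^2-\|u_{k+1}-u\|^2\big).
\end{aligned}
$$
Also $G(u_k)\ge I^*$, and $\|u_1-u\|\le\|u\|$ because $u_1\perp\mathcal N$. Write $\bar\rho=K^{-1}\sum_k\rho_k$. Averaging over $k$ and using (S1),
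$$Q(\bar\rho,u)\ge(1-\epsilon)I^*-\frac{\|u\|^2}{\epsilon K}\ge(1-\epsilon)I^*-\epsilon Q(\varpi,u).$$
The rule $\rho^{(K)}$ is a convex combination of $\bar\rho$ and the constant rule $\varpi$, so it is feasible. Since $Q$ is affine in $\rho$,
$$Q(\rho^{(K)},u)\ge\frac{1-\epsilon}{1+\epsilon}I^*\ge(1-2\epsilon)I^*\qquad\text{for every }u\in\mathcal U.\ ∎$$

### S2.3 Proof of Theorem 3

In this section and the next, all scores are multiplied by $\sigma$, so that $I$ becomes $J$. Constants $c,C>0$ and the constants in $O(\cdot)$ depend only on $\varpi$. The elements of $\mathcal U$ are
$$u=S_0+ae+b(e^2-1)-h(X),\qquad S_0=Xe.$$
The variable $\xi=\sigma X-re$ is standard normal and independent of $Y$. We have $X=rY+\sigma\xi$ and $e=\sigma Y-r\xi$. Therefore
$$
\begin{gathered}
S_0=r\sigma(Y^2-\xi^2)+(\sigma^2-r^2)Y\xi,\\
m_{S_0}=r\sigma(Y^2-1),\qquad v_{S_0}=(1-4r^2\sigma^2)Y^2+2r^2\sigma^2.
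\end{gathered}\tag{S2}
$$
We use the Gaussian Poincaré inequality, $\operatorname{Var}[g(\xi)]\le E[g'(\xi)^2]$.

Let $\rho=\rho_E$, and let $r$ be small enough that $\sigma\ge1/2$. For a polynomial $\pi$, put $g_\pi(s)=E[\rho(s+\sigma e)\pi(e)]$, so that $E[\rho\,\pi(e)\mid X]=g_\pi(rX)$. Differentiating the normal density shows that $g_\pi$ and $g_\pi'$ are bounded, uniformly in $\sigma$. In addition, $g_1\ge P(e>2t)$ and $g_e(0)=0$.

*Step 1: the least favorable score.* Given $X\ge0$, the subject is sampled whenever $e>2t$. Given $X<0$, the subject is sampled whenever $e<-2t$. The functions $1,e,e^2-1$ are linearly independent on each of these half-lines. Hence
$$Q(\rho,\zeta)\ge E[\rho\zeta^2]\ge c\|\zeta\|^2\qquad(\zeta\in\mathcal N).$$
So $Q(\rho,\cdot)$ has a unique minimizer $u=S_0+\zeta$ on $\mathcal U$, and $\Pi A_\rho u=0$. It follows that
$$c\|\zeta\|^2\le Q(\rho,\zeta)=-\langle\Pi A_\rho S_0,\zeta\rangle.$$

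We claim that $\|\Pi A_\rho S_0\|=O(r)$. Indeed, $\|m_{S_0}\|=O(r)$ and $|E[\rho S_0\mid X]|=|Xg_e(rX)|\le CrX^2$. For $\pi(e)=e$ or $e^2-1$,
$$\langle\rho S_0,\pi(e)\rangle=E[X\{g_{e\pi}(rX)-g_{e\pi}(0)\}]=O(r).$$
This proves the claim, so $\|\zeta\|=O(r)$. In particular, $a$, $b$ and $\|m_u\|$ are $O(r)$. By uniqueness, $u$ is invariant under $(X,e)\mapsto(-X,-e)$. Hence $v_u$ is even.

*Step 2: a pointwise bound.* The equation $E[A_\rho u\mid X]=0$ gives the following version of $h$:
$$h(x)=\frac{(x+a)g_e(rx)+b\,g_{e^2-1}(rx)+\gamma(rx)}{g_1(rx)},\qquad \gamma(s)=\frac1\sigma\int_{-t}^tm_u(y)\,\phi\Big(\frac{y-s}\sigma\Big)dy.$$
Both $\gamma$ and $\gamma'$ are uniformly $O(r)$. Since $|g_e(rx)|\le Cr|x|$, differentiation gives $|h'(x)|\le Cr(1+|x|)$ for all $x$.

*Step 3: the threshold property.* Regard $u$ as a function of $(y,\xi)$. By (S2) and Step 2, both partial derivatives of $u-y\xi$ are bounded by $Cr(1+|y|+|\xi|)$. The Poincaré inequality gives $\operatorname{Var}[u-Y\xi\mid Y=y]\le Cr^2(1+y^2)$. Hence
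$$\big|\sqrt{v_u(y)}-|y|\big|\le Cr(1+|y|)\qquad\text{for all }y,$$
and
$$v_u'(y)=2\operatorname{Cov}[u,\partial_yu\mid Y=y]=2y+O(r)\qquad\text{on }[t/2,2t].$$
For small $r$, the function $v_u$ is thus strictly increasing on $[t/2,2t]$. It is below $v_u(t)$ on $[0,t/2]$ and above $v_u(t)$ on $[2t,\infty)$. As $v_u$ is even, $\rho_E$ is the only threshold rule for $u$. Theorem 1(iii) shows that $\rho_E$ is optimal and that $u$ minimizes $G$. Theorem 1(ii) then gives uniqueness. ∎

### S2.4 Proof of Theorem 4

Let $\sigma$ be small. Note that $\omega^3\asymp\sigma^2$, so $\omega^2\le\sigma\le\omega$. Put $\kappa=t\phi(t)\omega^2$ and $D(s)=E[(Y^2-t^2)1\{|Y|>s\}]$. Then
$$J_0=t^2\varpi+D(t),\qquad D(t+s)=D(t)-2t\phi(t)s^2+O(|s|^3). \tag{S3}$$
By (S2), uniformly over all rules,
$$E[\rho S_0^2]=E[\rho Y^2]+O(\sigma^2),\qquad E[m_{S_0}^2]=O(\sigma^2). \tag{S4}$$

*Step 1: lower bound for $J(\rho_R)$.* Write $\rho=\rho_R$. Since $E[B]=0$, we have $t_\omega=t+O(\omega^2)$. The derivatives satisfy $|\rho'|\le C/\omega$ and $|\rho''|\le C/\omega^2$, and they vanish outside two intervals of length $2\omega$. We have $E[B^2]=1/5$, and the squared density of $B$ integrates to $3/5$. Therefore, with $k_0=\sigma Y\rho'(Y)$,
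$$
\begin{aligned}
E[\rho Y^2]&=t^2\varpi+E[D(t_\omega+\omega B)]=J_0-\tfrac25\kappa+O(\sigma^2),\\
\|k_0\|^2&=\frac{6\sigma^2t^2\phi(t)}{5\omega}+O(\sigma^2)=\tfrac45\kappa+O(\sigma^2).
\end{aligned}\tag{S5}
$$

Let $S=S_0+ae+b(e^2-1)$ and $d=|a|+|b|$. Integrate by parts in $e$ with $X$ fixed, and use $X=(Y-\sigma e)/r$. For every square-integrable $h(X)$, this gives
$$E[\rho Sh]=E[k(Y)h],\qquad k=\frac\sigma r(Y\rho'-\sigma^2\rho'')+a\sigma\rho'+b\sigma^2\rho''.$$
Since $E[\rho h^2]\ge E[\rho m_h^2]$, completing the square in $m_h$ yields
$$
\begin{aligned}
Q(\rho,S-h)&\ge E[\rho S^2]+E[(1-\rho)m_S^2]+E\big[m_h^2-2\{k+(1-\rho)m_S\}m_h\big]\\
&\ge E[\rho S^2]-\|k\|^2-2E|km_S|.
\end{aligned}\tag{S6}
$$

We estimate the three terms in turn. The triple $(S_0,e,e^2-1)$ is within $O(\sigma)$ of $(-Y\xi,-\xi,\xi^2-1)$ in $L_2$. The components of the latter are orthogonal under the weight $\rho$, because $\rho$ is even. With (S4), this gives
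$$E[\rho S^2]\ge E[\rho Y^2]-C\sigma^2-C\sigma d+cd^2.$$
The derivative bounds give $\|k_0\|\le C\omega$ and $\|k-k_0\|\le C(\sigma^2+\omega d)$. Hence
$$\|k\|^2\le\|k_0\|^2+C(\sigma^2+\omega^2d+\omega^2d^2).$$
Finally, $m_S=(r\sigma+b\sigma^2)(Y^2-1)+a\sigma Y$ is $O\{\sigma(1+d)\}$ on the support of $k$, and $E|k|\le C\sigma(1+d)$. So $E|km_S|\le C\sigma^2(1+d)^2$.

Insert these bounds in (S6) and minimize over $d$. By (S5),
$$J(\rho_R)\ge J_0-\tfrac65\kappa-C\sigma^2.$$

*Step 2: upper bound for $J^*$.* Let $\rho_0(x)=P(t+\omega B<|x|)$, and take
$$h(x)=\sigma x\rho_0'(x),\qquad u=S_0-h(X).$$
The function $h$ is even and Lipschitz, and it vanishes when $\big||x|-t\big|\ge\omega$. As in Step 1,
$$E|h|\le C\sigma,\qquad E[h'^2]\le C,\qquad E[h^2]=\tfrac45\kappa+O(\sigma^2).$$
Moreover, $E[m_{S_0}m_h]=r^3\sigma E[(X^2-1)h]=O(\sigma^2)$. Hence
$$E[m_u^2]\le\tfrac45\kappa+O(\sigma^2). \tag{S7}$$

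The Poincaré inequality gives $E[v_h]\le\sigma^2E[h'^2]=O(\sigma^2)$. By (S2) and integration by parts in $\xi$,
$$\operatorname{Cov}[S_0,h\mid Y]=\sigma(\sigma^2-r^2)Y\,E[h'(X)\mid Y]-r\sigma\operatorname{Cov}[\xi^2,h\mid Y].$$
The last term is $O(\sigma^2)$ in $L_1$, by the Cauchy–Schwarz inequality. Also $\|Y-X\|=O(\sigma)$ and $E[X^2\mid Y]=r^2Y^2+\sigma^2$. It follows that
$$v_u=E[F(X)\mid Y]+O(\sigma^2)\ \text{ in }L_1,\qquad F(x)=x^2+2\sigma xh'(x).$$

For $x=t+s$ with $|s|<\omega$, the choice of $\omega$ gives $\rho_0''(x)=-s/(\sigma^2t)$. Thus
$$F(x)-t^2=2ts+s^2+2\sigma^2x\rho_0'(x)-2x^2s/t=O(\omega^2).$$
The function $F$ is even, and $F(x)=x^2$ when $\big||x|-t\big|>\omega$. Jensen's inequality and (S3) give
$$E[(v_u-t^2)_+]\le D(t+\omega)+O(\sigma^2)=D(t)-2\kappa+O(\sigma^2).$$
Take $\lambda=t^2$ in (2) and use (S7). Then
$$J^*\le G(u)\le J_0-\tfrac65\kappa+O(\sigma^2).$$
With Step 1, this proves (i).

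*Step 3: rules with few jumps.* Let $\rho\in\mathcal P$ have jumps of sizes $c_j\in[-1,1]$ at no more than $M$ points $y_j$. Put
$$\Delta=J_0-E[\rho Y^2]=E\big[|Y^2-t^2|\,|\rho-\rho_E|\big],\qquad p(x)=E[\rho\mid X=x].$$
Then
$$p'(x)=\frac r\sigma\sum_jc_j\,\phi\Big(\frac{y_j-rx}\sigma\Big),\qquad E[\rho S_0\mid X=x]=\frac\sigma r\,xp'(x).$$
Take $h(x)=(\sigma/r)xp'(x)1\{t/2\le x\le2t\}$, so that $E[\rho S_0h]=E[h^2]$. Using $(m_{S_0}-m_h)^2\le3m_{S_0}^2+\frac32E[h^2\mid Y]$ and (S4), we obtain
$$J(\rho)\le Q(\rho,S_0-h)\le J_0-\Delta-\tfrac12E[h^2]+C\sigma^2. \tag{S8}$$

For every $s>0$,
$$E|p(X)-\rho_E(X)|\le\Delta/s+P(|Y^2-t^2|\le s)+E|\rho_E(Y)-\rho_E(X)|,$$
and the last term tends to zero with $\sigma$. Hence there is $\Delta_0>0$ with the following property. If $\Delta\le\Delta_0$ and $\sigma$ is small, then $p<1/4$ somewhere in $[t/2,t]$ and $p>3/4$ somewhere in $[t,2t]$. If instead $\Delta>\Delta_0$, the bound in (ii) follows at once from (S8). We may therefore assume that $\int_{t/2}^{2t}|p'|\ge1/2$.

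Let $L=\sqrt{2\log4M}$, and let $\mathcal E$ be the set of $x$ with $|rx-y_j|\le L\sigma$ for some $j$. Its length is at most $2ML\sigma/r$, and
$$\int_{\mathcal E^c}|p'|\le MP(|e|>L)\le\tfrac14.$$
The Cauchy–Schwarz inequality on $\mathcal E\cap[t/2,2t]$ gives $\int_{t/2}^{2t}p'^2\ge r/(32ML\sigma)$. Thus $E[h^2]\ge c\sigma/(ML)$, and (S8) proves the bound in (ii). For $M=2$ and small $\sigma$, this bound is below the value of $J^*$ in (i).

*Step 4: uniqueness and the number of jumps.* Let $u^*$ minimize $G$. It is a polynomial in $(X,Y)$ minus a square-integrable function of $X$. The density of $X$ given $Y=y$, relative to its marginal distribution, is
$$\phi\{(y-rx)/\sigma\}/\{\sigma\phi(y)\}.$$
This is entire in $y$. Its product with any polynomial in $x$ is bounded in $x$, uniformly for $y$ in compact subsets of $\mathbb C$. Hence $v_{u^*}$ is real analytic.

Suppose that $v_{u^*}$ equals a constant $\lambda$, and let $\rho^*$ be optimal. Since $\Pi A_{\rho^*}u^*=0$, part (i) and (S4) give
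$$Q(\rho^*,S_0-u^*)=Q(\rho^*,S_0)-J^*\le C\sigma^{4/3}.$$
The conditional standard deviation is a seminorm, so the left side is at least $E[\rho^*(\sqrt{v_{S_0}}-\sqrt\lambda)^2]$. By (S2), $\|\sqrt{v_{S_0}}-|Y|\|=O(\sigma)$. Consequently
$$E[\rho^*(|Y|-\sqrt\lambda)^2]\le C\sigma^{4/3}.$$
However, the density of $|Y|$ is at most one, so $P(\big||Y|-\sqrt\lambda\big|\le\varpi/4)\le\varpi/2$. Since $E[\rho^*]=\varpi$, the expectation is at least $\varpi^3/32$. This is a contradiction for small $\sigma$.

Thus $v_{u^*}$ is analytic and nonconstant, and its level sets have no accumulation points. By Theorem 1(ii), the optimal rule is unique and is the indicator of a locally finite union of intervals. If it has a finite number $M$ of jumps, then (i) and (ii) give $M\sqrt{\log4M}\ge c\sigma^{-1/3}$. This proves (iii). ∎

### S2.5 Proof of Lemma 2

Minimizing a quadratic in the number $h$ shows that
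$$\ell_\theta(w;\rho,q,a)=\min_{h\in\mathbb R}E_\theta\Big[\rho(a^{\rm T}S_\theta-h)^2+2q(a^{\rm T}S_\theta-h)-\frac{q^2}{1-\rho}\,\Big|\,w\Big]. \tag{S9}$$
The function $q^2/(1-\rho)$ is jointly convex. Hence $\ell_\theta$ is a minimum of concave functions of $(\rho,q)$, and is concave.

Define
$$Q_q(u)=E\Big[\rho u^2+2qu-\frac{q^2}{1-\rho}\Big]=Q(\rho,u)-E\Big[\frac{\{q-(1-\rho)m_u\}^2}{1-\rho}\Big]. \tag{S10}$$
The set $\mathcal U$ consists of the functions $a^{\rm T}S_{\theta_0}-h(W)$ with $a_1=1$. By (S9) and (S10),
$$\min_{a_1=1}E[\ell_{\theta_0}]=\min_{\mathcal U}Q_q\le I(\rho).$$

Since $\rho$ is bounded away from zero, $Q(\rho,\cdot)$ has a minimizer $u_\rho$ on $\mathcal U$. Take $q=(1-\rho)m_{u_\rho}$. Then $\rho u_\rho+q=A_\rho u_\rho$ is orthogonal to $\mathcal N$, so $u_\rho$ also minimizes the convex function $Q_q$. As $Q_q(u_\rho)=I(\rho)$, equality holds for this $q$. ∎

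### S2.6 Proof of Theorem 5

Write $\delta=\delta_n$. Let $\Gamma_n$ be the supremum of
$$\Big|n_0^{-1}\sum_{i\le n_0}\ell_{\tilde\theta}(W_i;\rho,q,a)-E[\ell_{\theta_0}(W;\rho,q,a)]\Big|$$
over the $(\rho,q,a)$ allowed in (3), ignoring the budget constraint.

*Step 1: uniform convergence.* The denominator in $\ell_\theta$ is at least $\delta$. At $\theta_0$, the quantity squared in the numerator is at most $2\sqrt H/\delta$ in absolute value. Condition 1 then gives, for $\theta$ near $\theta_0$,
$$|\ell_{\theta_0}|\le C\delta^{-3}H,\qquad|\ell_\theta-\ell_{\theta_0}|\le C\delta^{-4}H^2|\theta-\theta_0|.$$
In addition, $\ell_{\theta_0}$ is Lipschitz in $(\rho,q,a)$ for the supremum norm, with constant $C\delta^{-4}H$.

There are at most $2d_n+p$ parameters, each in an interval of length at most $2/\delta$. For $0<s\le1$, a grid therefore covers the class by $(C/s)^{2d_n+p}$ brackets of $L_2$ size $s\delta^{-5}\|H\|$. The expected supremum of the empirical process is at most a constant times the bracketing entropy integral (van der Vaart, 1998, Corollary 19.35). Thus
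$$\Gamma_n=O_P\{\delta^{-5}(d_n/n_0)^{1/2}\}=o_P(1).$$

*Step 2: a feasible competitor.* Let $\rho^*$ be optimal and fix $\gamma\in(0,1)$. The rule $\rho^\circ=(1-\gamma)\rho^*+\gamma\varpi/2$ is bounded away from zero and one. It satisfies $E[\rho^\circ]<\varpi$ and $I(\rho^\circ)\ge(1-\gamma)I^*$. Let $q^\circ$ attain the maximum in Lemma 2 for $\rho^\circ$.

Put $\rho_n=E[\rho^\circ\mid\mathcal A_n]$, and let $q_n$ be $E[q^\circ\mid\mathcal A_n]$ truncated at $\pm1/\delta$. By Chebyshev's inequality, $(\rho_n,q_n)$ is feasible with probability tending to one. By martingale convergence, $\rho_n\to\rho^\circ$ almost surely and $q_n\to q^\circ$ in $L_2$. The $\rho_n$ stay uniformly away from zero and one.

Consequently, the coefficients of the quadratic $a\mapsto E[\ell_{\theta_0}(W;\rho_n,q_n,a)]$ converge to those for $(\rho^\circ,q^\circ)$. By (S9), its quadratic part is at least $(\gamma\varpi/2)a^{\rm T}\Sigma a$. Its minimum over $a_1=1$ therefore converges to $I(\rho^\circ)$.

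*Step 3: conclusion.* Let $\rho\ge\delta$, and write $u_\rho=a^{\rm T}S_{\theta_0}-h(W)$. Then
$$\delta\,a^{\rm T}\Sigma a\le Q(\rho,u_\rho)\le\|S_\beta\|^2,$$
so $|a|\le1/\delta$ for large $n$. By (S9) and (S10), $I(\rho)\ge E[\ell_{\theta_0}(W;\rho,q,a)]$ for this $a$ and every $q$. Hence, with probability tending to one,
$$
\begin{aligned}
I(\tilde\rho)&\ge\min_{a_1=1,\,|a|\le1/\delta}E[\ell_{\theta_0}(W;\tilde\rho,\tilde q,a)]\\
&\ge\min_{a_1=1}E[\ell_{\theta_0}(W;\rho_n,q_n,a)]-2\Gamma_n\ \ge\ (1-\gamma)I^*-o_P(1),
\end{aligned}
$$
where the expectations hold $(\tilde\rho,\tilde q)$ fixed.

For the opposite inequality, the empirical and true cell probabilities differ by $O_P\{(d_n/n)^{1/2}\}$ in total. The budget constraint thus gives $E[\tilde\rho(V)]\le\varpi+o_P(1)$. By (1) and (2), every rule satisfies $Q(\rho,u^*)\le\max\{1,E[\rho]/\varpi\}G(u^*)$. Therefore $I(\tilde\rho)\le I^*+o_P(1)$. Since $\gamma$ is arbitrary, the theorem follows. ∎
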